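# Moser–Trudinger inequalities for non-homogeneous elliptic operators and the curvature of the symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo asked which non-homogeneous elliptic operators with constant coefficients on $\mathbb R^n$ are Riesz subcritical, a property which yields the sharp Moser–Trudinger inequality on the whole space. Their general result requires the order $\alpha$ to be at least $n/2$. We treat the range $\alpha\le n/2$, where the answer depends on curvature. We prove an affine invariant sufficient condition which applies to arbitrary symbols. We show that it is also necessary for symbols degenerating along a smooth quasi-homogeneous hypersurface. Finally, we prove that the lower bound $|p(\xi)|\ge c|\xi|^\alpha$ on the symbol implies the inequality for all non-homogeneous operators exactly when $\alpha=2$ or $n\le 2\alpha+1$.

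## 1. Introduction

Let $P$ be an elliptic operator of even order $\alpha<n$ on $\mathbb R^n$, with real constant coefficients and symbol $p(\xi)=P(2\pi i\xi)$, and put $q=\frac n{n-\alpha}$. We study the inequality
$$\int_E\exp\big[\gamma|u|^q\big]dx\le C(1+|E|),\qquad u\in W^{\alpha,n/\alpha}(\mathbb R^n),\quad \|Pu\|_{n/\alpha}\le1,\tag{1}$$
for sets $E$ of finite measure. For functions supported in a fixed bounded set, the best $\gamma$ was found by Adams [A] for powers of the Laplacian, and by Fontana and Morpurgo [FM1] for general operators. With no restriction on the support, dilations rule out (1) for homogeneous $P$. The known substitutes [FM2], [Q] also involve the norm of $u$.

Lower order terms can restore (1), as Adams observed for $I-\Delta$. In [FM3] Fontana and Morpurgo showed that (1) holds with the sharp constant whenever $P$ is *Riesz subcritical*, that is, has a fundamental solution in $L^q(|x|\ge1)$. They verified this for powers of second order operators with drift, and when the lowest order part of $P$ is elliptic. They also verified it for all non-homogeneous $P$ with
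$$|p(\xi)|\ge c|\xi|^\alpha,\qquad \xi\in\mathbb R^n,\tag{2}$$
provided that $\alpha\ge n/2$. They asked which non-homogeneous operators are Riesz subcritical. As we note in section 2, this is the same as asking when (1) holds.

The restriction $\alpha\ge n/2$ comes from the Hausdorff–Young inequality. For smaller $\alpha$ we have $q<2$, and one must know over how large a region the Fourier transform of $1/p$ is spread. We measure this by
$$b(\xi)=\sup\Big\{|\det B|:\ |p(\xi+By)-p(\xi)|\le\tfrac12|p(\xi)|\ \text{ for all }|y|\le1\Big\},$$
where $B$ runs over real $n\times n$ matrices. Up to a constant, $b(\xi)$ is the largest volume of an ellipsoid centered at $\xi$ on which $p$ is nearly constant. Our main result (Theorem 2) is that, for $\alpha\le n/2$, the operator $P$ is Riesz subcritical whenever
$$\int_{|\xi|\le1}|p(\xi)|^{-q}\,b(\xi)^{q-2}\,d\xi<\infty.\tag{3}$$
No hypothesis is made on the type of singularity of $p$ at the origin.

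In section 4 we show that (3) is also necessary when $p$ degenerates along a smooth quasi-homogeneous hypersurface. There it becomes a numerical inequality involving the number of nonzero principal curvatures (Theorem 7).

In section 5 we find exactly how far the restriction $\alpha\ge n/2$ can be relaxed. Condition (2) implies (1) for every non-homogeneous $P$ if and only if $\alpha=2$ or $n\le2\alpha+1$ (Theorem 9). For example, $\Delta^2+\partial_1^3+\dots+\partial_n^3$ satisfies the sharp inequality for $5\le n\le 9$, while for $n\ge10$ it satisfies (1) for no $\gamma>0$.

We do not prove that (3) is necessary for every $P$, and we have no new criterion for $\alpha>n/2$. To that extent the question of [FM3] remains open.

The difficulty in Theorem 2 is that maximal ellipsoids need not be unique or vary slowly, so a Whitney covering is not directly available. We avoid choosing them. Instead we integrate over all ellipsoids, with weights given by the degree formula for a moment map. The convexity behind this is due to Kempf and Ness [KN], and was used by Gressman [G] to construct affine invariant measures. Related coverings appear in convex geometry [BL] and in decoupling theory [LY]. The obstruction in section 4 is of the type familiar from Bochner–Riesz means. For other effects of curvature on reciprocals of polynomials see Kenig and Tomas [KT], and for the analogous problem at high frequencies see Hörmander [H].

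## 2. Riesz subcritical operators and the Moser–Trudinger inequality

As in [FM3], we assume that $p(\xi)\ne0$ for $\xi\neq0$. We write $U$ for the unit ball and $f^\vee$ for the inverse Fourier transform. Constants may depend on $p$, and $X\approx Y$ means $cX\le Y\le CX$. Fix a real even $\eta\in C_c^\infty(2U)$ equal to 1 on $U$.

The function $K_1=((1-\eta)/p)^\vee$ is real and rapidly decreasing at infinity. Near the origin
$$K_1(x)=\Gamma(x)+O(|x|^{\alpha-n+\epsilon}),$$
where $\Gamma$ is the homogeneous fundamental solution of the principal part of $P$ [FM3, Section 4]. Let $A=\frac1n\int_{S^{n-1}}|\Gamma|^q$. Theorem 7 of [FM3] states that if a real kernel $K$ has this expansion in a ball about 0 and lies in $L^q\cap L^\infty$ outside it, then
$$\int_E\exp\big[A^{-1}|K*f|^q\big]dx\le C(1+|E|),\qquad\|f\|_{n/\alpha}\le1.$$

**Proposition 1.** *The following are equivalent:*

*(a) $P$ is Riesz subcritical;*

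*(b) (1) holds with $\gamma=1/A$;*

*(c) (1) holds for some $\gamma>0$;*

*(d) there is $K_0\in L^q(\mathbb R^n)$ with $PK_0=\eta^\vee$.*

*Inequality (1) never holds with $\gamma>1/A$.*

**Proof.** Fundamental solutions of $P$ are locally integrable. So if $K$ is as in (a), then $K_0=K*\eta^\vee$ satisfies (d).

If (d) holds we may take $K_0$ real. Its Fourier transform has compact support, so $K_0$ is bounded. Then $K=K_0+K_1$ is a fundamental solution to which the quoted theorem applies. This gives (a). It also gives (b), first for $u\in C_c^\infty$ and then by density and Fatou's lemma. Clearly (b) implies (c).

If (c) holds, then $\|u\|_{L^1(E)}\le C\|Pu\|_{n/\alpha}$ for all unit balls $E$. Hence $|\int u\,\eta^\vee|\le C\|Pu\|_{n/\alpha}$ on $C_c^\infty$. By the Hahn–Banach theorem $\int u\,\eta^\vee=\int h\,Pu$ for some $h\in L^q$, and $K_0(x)=h(-x)$ satisfies (d).

For the last statement let $f_\epsilon=|\Gamma|^{q-1}(\operatorname{sgn}\Gamma)\chi_{\{\epsilon<|y|<1\}}$ and $u_\epsilon=K_1*f_\epsilon$. Since $\|f_\epsilon\|_1\le C$ and $Pu_\epsilon=f_\epsilon-\eta^\vee*f_\epsilon$, we have
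$$\|Pu_\epsilon\|_{n/\alpha}\le\big(nA\log\tfrac1\epsilon\big)^{\alpha/n}+C,\qquad u_\epsilon(x)\ge nA\log\tfrac1\epsilon-C\quad\text{for }|x|\le\epsilon/2.$$
After normalization these functions violate (1) when $\gamma>1/A$. ///

## 3. An affine invariant criterion for Riesz subcriticality

**Theorem 2.** *Let $\alpha\le n/2$. If (3) holds, then $P$ is Riesz subcritical, and (1) holds with the sharp constant $\gamma=1/A$.*

This follows from an estimate in which $q$ is not tied to $\alpha$.

**Theorem 3.** *Let $p$ be a complex polynomial of degree $\alpha\ge1$ whose top order part has no real zero other than 0. For $1\le q\le2$ and $\epsilon>0$,*
$$\|(\eta/p)^\vee\|_q^q\le C\int_{|\xi|\le3}|p(\xi)|^{-q-\epsilon}\,b(\xi)^{q-2}\,d\xi.\tag{4}$$

**Notes.**

**1.** The function $b$ is bounded on $3U$, by (6) below. So $\eta/p$ is integrable when the right side of (4) is finite.

**2.** If $|p|\le L|p(\xi)|$ on an ellipsoid or parallelepiped $\tau$ centered at $\xi$, then $b(\xi)\ge c_L|\tau|$. Indeed, a polynomial of degree $\alpha$ bounded by $L$ on $U$ has gradient at most $CL$ there.

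**3.** A nonnegative semialgebraic function $h$ which is integrable on a bounded semialgebraic set belongs to $L^s$ there for some $s>1$. Indeed, by [CLR] the measure of $\{h>t\}$ either vanishes for large $t$, or is asymptotic to $ct^{-a}(\log t)^j$ with $j\ge0$. Integrability forces $a>1$.

**Proof of Theorem 2.** By the Tarski–Seidenberg theorem, $h=|p|^{-q}b^{q-2}$ is semialgebraic. By Note 1, $|p|^{-\epsilon}h\le Ch^{1+\epsilon/q}$ on $3U$. By Note 3 the right side of (4) is therefore finite for small $\epsilon$. Apply Proposition 1 with $K_0=(\eta/p)^\vee$. ///

For $\alpha\le n/2$, the next corollary contains the first two classes of [FM3] mentioned in the introduction.

**Corollary 4.** *Let $\alpha\le n/2$. Suppose that near 0, in some linear coordinates, $|p|$ is comparable to a finite sum of moduli of monomials. Then $P$ is Riesz subcritical if and only if $1/p\in L^{n/\alpha}(U)$.*

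**Proof.** Necessity follows from Proposition 1(d) and the Hausdorff–Young inequality. Conversely, Note 2 gives $b(\xi)\ge c|\xi_1\cdots\xi_n|$ near 0, and Note 3 gives $1/p\in L^s(U)$ for some $s>n/\alpha$. If $q<2$, the exponent conjugate to $s/q$ is less than $1/(2-q)$, so Hölder's inequality yields (3). If $q=2$, then (3) is the hypothesis. ///

**Proof of Theorem 3.** On polynomials in $y\in\mathbb R^n$ we use the inner product
$$\langle\pi,\pi'\rangle=\sum_\beta\frac{\partial^\beta\pi(0)\,\overline{\partial^\beta\pi'(0)}}{\beta!},$$
with norm $\|\cdot\|_*$. It is invariant under $O(n)$, and multiplication by $y_j$ is adjoint to $\partial_j$. For $|\xi|\le3$ with $p(\xi)\ne0$, and for invertible $B$, set
$$\pi_{\xi,B}(y)=\frac{p(\xi+By)}{p(\xi)}-1,\qquad M(\xi,B)=\Big(\operatorname{Re}\langle\partial_i\pi_{\xi,B},\partial_j\pi_{\xi,B}\rangle\Big)_{i,j}.\tag{5}$$
The matrix $M$ is positive definite, since the top order part of $p$ is not constant in any direction. For $e\in\mathbb R^n$ we have
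$$\|\pi_{\xi,B}\|_*^2\le\operatorname{tr}M,\qquad\|B\|^\alpha\le C\|\pi_{\xi,B}\|_*,\qquad e^TMe\le C(1+\|B\|)^{2\alpha}\frac{|Be|^2}{|p(\xi)|^2}.\tag{6}$$
The first inequality holds because $\operatorname{tr}M=\langle y\cdot\nabla\pi,\pi\rangle$ and $\pi(0)=0$. The second comes from the top order part of $\pi$, and the third from the chain rule.

The next lemma says that $M\approx I$ selects ellipsoids of almost maximal volume.

**Lemma 5.** *If $\|M(\xi,B)-I\|\le\delta\le\frac12$, then $\|B\|\le C$ and $|\det B|\ge c\,b(\xi)|p(\xi)|^{2n\delta}$.*

**Proof.** By (6), $\|B\|\le C$ and $\|B^{-1}\|\le C/|p(\xi)|$. Let $B_*$ be an invertible matrix competing in the definition of $b(\xi)$. Then $\|\pi_{\xi,B_*}\|_*\le C$, and so $\|B_*\|\le C$. Write $B_*=Be^SO$ with $S$ symmetric and $O$ orthogonal.

Diagonalizing $S$, we see that $t\mapsto\|\pi_{\xi,B}\circ e^{tS}\|_*^2$ is a sum of exponentials with nonnegative coefficients, hence convex. Its derivative at 0 is $2\operatorname{tr}(MS)$, and its value at 1 is $\|\pi_{\xi,B_*}\|_*^2$. Thus $\operatorname{tr}(MS)\le C$. If $S_+$ is the positive part of $S$, then
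$$\operatorname{tr}(MS)\ge(1+\delta)\operatorname{tr}S-2\delta\operatorname{tr}S_+,\qquad\operatorname{tr}S_+\le n\log\frac C{|p(\xi)|}.$$
Hence $|\det B_*|/|\det B|=e^{\operatorname{tr}S}\le C|p(\xi)|^{-2n\delta}$. ///

Let $T$ be the set of upper triangular matrices with positive diagonal. It is an open subset of $\mathbb R^N$, $N=n(n+1)/2$, with Lebesgue measure $dB$. Identify the symmetric matrices with $\mathbb R^N$ so that $B\mapsto B^TB$ has positive Jacobian on $T$, and let $J(\xi,B)$ be the Jacobian of $B\mapsto M(\xi,B)$.

Fix $\delta=\min(\frac12,\frac\epsilon{2n})$. Fix also a smooth $\rho\ge0$ with integral 1 and with compact support in $\{M:\|M-I\|<\delta/2\}$.

**Lemma 6.** *For $|\xi|\le3$ with $p(\xi)\ne0$,*
$$\int_T\rho(M(\xi,B))\,J(\xi,B)\,dB=1,\qquad\int_{\{B\in T:\ \|M(\xi,B)-I\|\le\delta\}}|J(\xi,B)|\,dB\le C.$$

**Proof.** Fix $\xi$ and put $M_t=(1-t)M(\xi,B)+tB^TB$. Suppose that $c_1I\le M_t\le C_1I$. One of $M$ and $B^TB$ is at most $2C_1I$, so $\|B\|$ is bounded, by (6). The last inequality in (6) then bounds $\|B^{-1}\|$. So $M_t$ is a proper homotopy of maps from $T$ to the cone of positive definite matrices.

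The map $M_1$ is a diffeomorphism (Cholesky factorization). Therefore $M_0$ has degree 1, which is the first identity.

The map $M_0$ is polynomial of degree at most $2\alpha$. By Bézout's theorem it takes each value at no more than $(2\alpha)^N$ points where $J\ne0$. The area formula gives the second assertion. ///

We may assume that the right side of (4) is finite. Choose $\varphi\in C_c^\infty(U)$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\kappa>0$ be small. For $(\zeta,B)\in\mathbb R^n\times T$ put $\mathcal E=\zeta+\kappa B(U)$ and
$$m_{\zeta,B}(\xi)=\frac{\eta(\xi)}{p(\xi)}\,\rho(M(\xi,B))\,J(\xi,B)\,\varphi\big((\kappa B)^{-1}(\xi-\zeta)\big),\qquad d\sigma=\frac{d\zeta\,dB}{\det(\kappa B)}.$$
By Lemma 6, wherever $p(\xi)\neq0$,
$$\iint m_{\zeta,B}(\xi)\,d\sigma=\frac{\eta(\xi)}{p(\xi)},\qquad\iint|m_{\zeta,B}(\xi)|\,d\sigma\le C\,\frac{|\eta(\xi)|}{|p(\xi)|}.\tag{7}$$
From now on we integrate only over pairs $(\zeta,B)$ for which $m_{\zeta,B}\not\equiv0$.

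For such a pair there is $\xi_0\in\mathcal E$ with $|\xi_0|\le2$ and $\|M(\xi_0,B)-I\|<\delta/2$. By (6), $\pi=\pi_{\xi_0,B}$ has bounded coefficients and $\|B\|\le C$. At $\xi=\xi_0+Bz$ we have
$$p(\xi)=p(\xi_0)(1+\pi(z)),\qquad\pi_{\xi,B}(y)=\frac{\pi(z+y)-\pi(z)}{1+\pi(z)}.$$
So if $\kappa$ is small enough, independently of the pair, then
$$|\xi|\le3,\qquad|p(\xi)|\approx|p(\zeta)|,\qquad\|M(\xi,B)-I\|\le\delta\qquad\text{for all }\xi\in\mathcal E.\tag{8}$$
Moreover, on $\mathcal E$ the $z$-derivatives of $\eta$, $p(\zeta)/p$ and $M$ of each order are uniformly bounded.

The function $|p(\xi)|^{2N}J(\xi,B)$ is a polynomial in $\xi$ of degree at most $2\alpha N$. Hence the $z$-derivatives of $J$ on $\mathcal E$ are bounded by constant multiples of
$$w(\zeta,B)=\frac1{|\mathcal E|}\int_{\mathcal E}|J(\xi,B)|\,d\xi.$$
Thus $y\mapsto p(\zeta)m_{\zeta,B}(\zeta+\kappa By)$ is supported in $U$ and has $C^{n+1}$ norm at most $Cw$. It follows that
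$$\|p(\zeta)m_{\zeta,B}^\vee\|_1\le Cw,\qquad\|p(\zeta)m_{\zeta,B}\|_1\le Cw\det B.\tag{9}$$

Consider the linear map
$$\mathcal TF=\iint F(\zeta,B)\,p(\zeta)\,m^\vee_{\zeta,B}\,d\sigma.$$
By (9), $\|\mathcal TF\|_1\le C\iint|F|\,w\,d\sigma$. By (7), (8) and the Cauchy–Schwarz inequality,
$$|\widehat{\mathcal TF}(\xi)|^2\le C\iint|F|^2\,|p(\zeta)m_{\zeta,B}(\xi)|\,d\sigma,$$
and so $\|\mathcal TF\|_2^2\le C\iint|F|^2(\det B)\,w\,d\sigma$. The Riesz–Thorin theorem, applied to the function $F\det B$ and the measure $(\det B)^{-1}w\,d\sigma$, gives
$$\|\mathcal TF\|_q^q\le C\iint|F|^q(\det B)^{q-1}w\,d\sigma.$$

Take $F=1/p(\zeta)$ on an increasing sequence of compact sets of pairs. By (7) and dominated convergence, $\widehat{\mathcal TF}\to\eta/p$ in $L^1$. Fatou's lemma, (8) and Fubini's theorem now yield
$$\|(\eta/p)^\vee\|_q^q\le C\int_{|\xi|\le3}|p(\xi)|^{-q}\int_{\|M(\xi,B)-I\|\le\delta}(\det B)^{q-2}\,|J(\xi,B)|\,dB\,d\xi.$$
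By Lemma 5, $(\det B)^{q-2}\le Cb(\xi)^{q-2}|p(\xi)|^{-\epsilon}$ in the inner integral. Lemma 6 then gives (4). ///

## 4. Symbols degenerating along a hypersurface

Let $D_r=\operatorname{diag}(r^{a_1},\dots,r^{a_n})$ with all $a_j>0$, and let $Q=\sum a_j$. Let $g$ be a real polynomial with $g(D_r\xi)=r^\ell g(\xi)$, where $\ell>0$. Assume that $Z=\{\xi\ne0:g(\xi)=0\}$ is nonempty and that $\nabla g\ne0$ on $Z$. Let $k$ be the largest number of nonzero principal curvatures at a point of $Z$.

**Theorem 7.** *Let $\alpha\le n/2$. Suppose that for some $\mu\ge1$ and $\nu>\mu\ell$,*
$$|p(D_r\omega)|\approx r^{\mu\ell}|g(\omega)|^\mu+r^\nu\qquad\text{for }|\omega|=1\text{ and small }r.\tag{10}$$
*Then $P$ is Riesz subcritical if and only if (3) holds, and this happens if and only if*
$$\Theta:=\frac{Q\alpha}n-\nu+\Big(\frac\nu\mu-\ell\Big)\Big(\frac{(k+1)\alpha}n-\frac k2\Big)>0.\tag{11}$$

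**Remarks.**

**1.** If the lowest order part of $P$ has odd order $\ell$, its symbol is $ig$ with $g$ real. Suppose that $\nabla g$ and the symbol of the part of order $\ell+1$ do not vanish on $Z$. Then (10) holds with $a_j=\mu=1$ and $\nu=\ell+1$, whatever the remaining terms are.

**2.** Increasing the symbol can destroy (1). The operator $(-\Delta)^4+(-\Delta)^3$ is Riesz subcritical for all $n\ge9$. Add to it the nonnegative operator $\Box^2$, where $\Box$ is the wave operator. Then $\mu=\ell=2$, $\nu=6$ and $k=n-2$, so $\Theta=11-\frac8n-\frac n2$. Thus (1) fails for $n\ge22$.

**Proof of Theorem 7.** Put
$$\delta_r=r^{\nu/\mu-\ell},\qquad\vartheta=\frac{(k+1)\alpha}n-\frac k2,$$
and note that $1-(1+\frac k2)(2-q)=q\vartheta$. By Theorem 2 it is enough to show that (11) implies (3), and that subcriticality implies (11).

**Lemma 8.** *Each $\omega\in Z\cap S^{n-1}$ is the origin of orthonormal coordinates $(t,u,v)\in\mathbb R\times\mathbb R^k\times\mathbb R^{n-1-k}$ in which $|g|\le C(|t|+|u|^2)$ on bounded sets, uniformly in $\omega$.*

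**Proof.** By Taylor's formula it suffices to arrange that
$$g(0,0,v)=0\quad\text{and}\quad\nabla_ug(0,0,v)=0\qquad\text{for all }v.$$
The Gauss map of $Z$ has locally constant rank $k'\le k$ on a dense open set which is invariant under $D_r$. There its level sets are open pieces of affine subspaces of dimension $n-1-k'$ [CL]. Take the $v$-space inside such a subspace, and the $t$-axis normal to $Z$. The two identities hold for small $v$, hence for all $v$, since $g$ is a polynomial. They pass to all $\omega$ by compactness of $O(n)$. ///

*Sufficiency.* On $Z$, Euler's identity shows that $\nabla g$ is orthogonal to $(a_j\omega_j)_j$. So $Z$ meets $S^{n-1}$ transversally. Hence every $\omega\in S^{n-1}$ is within $C|g(\omega)|$ of $Z\cap S^{n-1}$, and $\{\omega:|g(\omega)|\le t\}$ has measure at most $Ct$.

Let $\xi=D_r\omega$ with $r$ small, and let $\delta=|g(\omega)|+\delta_r$, so that $|p(\xi)|\approx r^{\mu\ell}\delta^\mu$. By Lemma 8 and a translation of size $O(\delta)$, there is a box $\tau$ centered at $\omega$ on which $|g|\le C\delta$. It has one side $\delta$, $k$ sides $\delta^{1/2}$, and the other sides 1. By (10), $|p|\le C|p(\xi)|$ on $D_r\tau$. Note 2 gives $b(\xi)\ge cr^Q\delta^{1+k/2}$.

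Put $s=\mu q+(1+\frac k2)(2-q)$, so that $s>1$. Near the origin, the integral in (3) is at most
$$C\int_0^1r^{Q(q-1)-\mu\ell q}\int_{S^{n-1}}(|g(\omega)|+\delta_r)^{-s}d\omega\,\frac{dr}r\le C\int_0^1r^{Q(q-1)-\mu\ell q}\,\delta_r^{1-s}\,\frac{dr}r=C\int_0^1r^{q\Theta}\,\frac{dr}r.$$
This is finite when $\Theta>0$.

*Necessity.* Let $K_0$ be as in Proposition 1(d), so that $\widehat K_0=1/p$ on $U\setminus\{0\}$. Choose a point of $Z\cap S^{n-1}$ with $k$ nonzero principal curvatures. In suitable orthonormal coordinates $(z,z_n)$, near this point $Z$ is a semialgebraic graph $z_n=f(z)$ over a small cube $V$, on which a fixed $k\times k$ principal minor of $\nabla^2f$ does not vanish.

For $a\in C_c^\infty(V)$ and $\psi\in C_c^\infty(\mathbb R)$, set
$$\Phi_r(z,z_n)=a(z)\,\psi^{(k)}\Big(\frac{z_n-f(z)}{\delta_r}\Big),\qquad\phi_r=\Phi_r\circ D_r^{-1}.$$
Then
$$\widehat\Phi_r(x',x_n)=\delta_r\,\widehat{\psi^{(k)}}(\delta_rx_n)\int a(z)\,e^{-2\pi i(x'\cdot z+x_nf(z))}dz.$$
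The last integral is $O(|x_n|^{-k/2})$ by Littman's theorem [L], and $|\widehat{\psi^{(k)}}(t)|\le C|t|^{k/2}$. Thus $\|\widehat\Phi_r\|_\infty\le C\delta_r^{1+k/2}$. Also $\|\widehat\Phi_r\|_2\le C\delta_r^{1/2}$. Since $n/\alpha\ge2$, Hölder's inequality and scaling give
$$\|\widehat\phi_r\|_{n/\alpha}\le C\mathcal N_r,\qquad\mathcal N_r=r^{Q(1-\alpha/n)}\delta_r^{1-\vartheta}.$$
Moreover $\|\widehat\phi_r\|_\infty/\mathcal N_r\le Cr^{Q\alpha/n}\delta_r^{(k+1)\alpha/n}\to0$ as $r\to0$. So $\widehat\phi_r/\mathcal N_r\to0$ weakly in $L^{n/\alpha}$.

Let $H_r(z,t)=r^\nu/p\big(D_r(z,f(z)+\delta_rt)\big)$. Since $K_0\in L^q$, we conclude that
$$r^\Theta\iint a(z)\,\psi^{(k)}(t)\,H_r(z,t)\,dz\,dt=\frac1{\mathcal N_r}\int\frac{\phi_r}p=\frac1{\mathcal N_r}\int K_0\,\widehat\phi_r\longrightarrow0.\tag{12}$$

By (10), $|H_r|\approx(1+|t|)^{-\mu}$ as long as $\delta_r|t|$ is small. The real and imaginary parts of $H_r$ belong to a fixed semialgebraic family, parametrized by $\delta_r$ and the coefficients of $r^{-\nu}p\circ D_r$. So they have a bounded number of intervals of monotonicity on each line parallel to an axis. Hence the $H_r$ are locally bounded in $BV$. Along a sequence $r\to0$ they converge a.e. to a function $H$ with $|H|\approx(1+|t|)^{-\mu}$ on $V\times\mathbb R$.

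If $\Theta\le0$, then (12) gives $\partial_t^kH=0$. So $H$ is a polynomial in $t$ for a.e. $z$, which contradicts the two-sided bound. ///

## 5. Symbols bounded below by $|\xi|^\alpha$

**Theorem 9.** *Let $\alpha$ be even, with $2\le\alpha<n$.*

*(a) All non-homogeneous operators of order $\alpha$ satisfying (2) are Riesz subcritical if and only if $\alpha=2$ or $n\le2\alpha+1$.*

*(b) All symmetric non-homogeneous operators of order $\alpha$ satisfying (2) are Riesz subcritical if and only if $\alpha\le4$ or $n\le2\alpha+1$.*

**Proof.** Let $n\ge2\alpha+2$, and consider
$$(-\Delta)^{\alpha/2}+\sum_j\partial_j^3\quad(\alpha\ge4),\qquad\qquad(-\Delta)^{\alpha/2}+\Box^2\quad(\alpha\ge6).$$
Both operators satisfy (2), and the second is symmetric. They satisfy (10) with $a_j=1$ and $\nu=\alpha$. For the first, $\mu=1$ and $g=\sum\xi_j^3$. For the second, $\mu=2$ and $g=\xi_1^2-\xi_2^2-\dots-\xi_n^2$.

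In each case $Z$ is a cone containing a point where $\nabla^2g$ is nonsingular, so $k=n-2$. Condition (11) becomes
$$2\alpha>n-1-\frac1{n-1},$$
which is false. This proves both "only if" statements.

For the converse we may assume that $p(0)=0$, since otherwise $\eta/p$ is smooth. The case $n\le2\alpha$ is Theorem 11 of [FM3]. By Lemma 12 of the same paper, $1/p\in L^{n/\alpha}(U)$ in every dimension.

Let $n>2\alpha$. If $\alpha=2$, then $|p|\approx|\xi_1|+|\xi|^2$ after a rotation. If $\alpha=4$ and $P$ is symmetric, then $\pm p$ is the sum of a positive definite quartic form and a nonzero, nonnegative quadratic form. So $|p|\approx\xi_1^2+\dots+\xi_j^2+|\xi|^4$ after a rotation. In both cases Corollary 4 applies.

There remains the case $n=2\alpha+1$. Here $q=2n/(n+1)$ is the critical exponent for a jump across a hypersurface of nonzero curvature. A gain is possible because, near the origin, $p$ can be small only close to a cone, and cones have a flat direction.

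Take $\beta\in C_c^\infty(\frac12<|\xi|<2)$ generating a dyadic partition of unity, and let $R_r(\xi)=r^{-\alpha}p(r\xi)$. We prove in the appendix that for some $\epsilon_0>0$,
$$\|(\beta/R_r)^\vee\|_q\le Cr^{\epsilon_0}\qquad\text{for small }r.\tag{13}$$
By scaling, the left side equals $\|(\beta(\cdot/r)/p)^\vee\|_q$. Summing over dyadic $r$ gives $(\eta/p)^\vee\in L^q$, and Proposition 1 applies. ///

## 6. Appendix

**Proof of estimate (13).** Throughout, $q=2n/(n+1)$.

**Lemma 10.** *Let $\tau$ be a parallelepiped. Let $\varphi\in C^1$ be supported in $\tau$, and suppose that $\varphi$ and its derivatives along the edge vectors of $\tau$ are bounded by $G$. Let $R$ be a polynomial of degree at most $\alpha$, with $|R|\ge\lambda$ on $\operatorname{supp}\varphi$ and $|R|\le\Lambda$ on $\tau$, where $\Lambda\ge\lambda>0$. Then*
$$\|(\varphi/R)^\vee\|_q^q\le C(G/\lambda)^q\,|\tau|^{q-1}\log(2\Lambda/\lambda).$$

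**Proof.** We may assume that $\tau$ is the unit cube and $G=\lambda=1$. Then $f=\varphi/R$ satisfies $|f|\le1$ and $|\nabla f|\le C\Lambda$.

On any line, the set $\{|R|\ge1\}$ splits into a bounded number of intervals on which the real and imaginary parts of $1/R$ are monotone. So $f$ has variation at most $C$ on every line. Therefore
$$\|f(\cdot+h)-f\|_2^2\le C|h|\min(1,\Lambda|h|).$$
By Plancherel's theorem, the integral of $|f^\vee|^2$ over $|x|\approx2^j$ is at most $C2^{-j}\min(1,2^{-j}\Lambda)$. Since $n(1-q/2)=q/2$, Hölder's inequality bounds the integral of $|f^\vee|^q$ there by $C\min(1,2^{-j}\Lambda)^{q/2}$. Now sum over $j\ge0$. ///

For small $s>0$, take a partition of unity $\{\phi_e^s\}$, homogeneous of degree 0 and indexed by a maximal $s$-separated subset of $S^{n-1}$. We require that $\phi_e^s$ be supported where $|\xi/|\xi|-e|\le2s$, and that $|\nabla\phi^s_e|\le C/(s|\xi|)$.

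Write $\xi=te+y$ with $y\perp e$. Then $\beta\phi_e^s$ is supported where $\frac14\le t\le2$ and $|y|\le4s$. By homogeneity its derivative along $e$ is bounded. If each $f_e$ is supported in $\operatorname{supp}\beta\phi_e^s$, then
$$\Big\|\sum_ef_e^\vee\Big\|_q^q\le C\sum_e\|f_e^\vee\|_q^q.\tag{14}$$
To see this, choose bump functions $\tilde\phi_e$ equal to 1 on these tubes, with bounded overlap and $\|\tilde\phi_e^\vee\|_1\le C$. Then interpolate the map $(F_e)\mapsto\sum\tilde\phi_e^\vee*F_e$ between $q=1$ and $q=2$.

Let $p_\ell$ be the lowest homogeneous part of $p$, so that $1\le\ell<\alpha$. It is a constant multiple of a real polynomial. Let $g$ be the product of its distinct real irreducible factors, and let $d=\deg g$. On bounded sets,
$$|g|^\ell\le C|p_\ell|,\qquad R_r=r^{\ell-\alpha}(p_\ell+O(r)),\qquad|R_r|\le Cr^{-\alpha}.\tag{15}$$
By (2), $|R_r|\ge c$ on $\operatorname{supp}\beta$. So the logarithm in Lemma 10 will always be at most $CL$, where $L=\log(1/r)$.

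As $g$ is square-free, $\Sigma=\{\omega\in S^{n-1}:\nabla g(\omega)=0\}$ has dimension at most $n-3$. By Łojasiewicz's inequality [BCR], there is $\theta\ge1$ such that $|\nabla g(\omega)|\ge cs^\theta$ whenever $\operatorname{dist}(\omega,\Sigma)\ge s$. We also use that the $t$-neighborhood of an algebraic subset of $S^{n-1}$ of dimension at most $j$ has measure $O(t^{n-1-j})$ [YC]. Set
$$\rho=r^{1/(8\ell)},\qquad s=\rho^{1/(4\theta(n+1))}.$$
We split $\beta$ into three parts.

*The part near $\Sigma$.* Let $\psi$ be the sum of the $\phi_e^s$ with $\operatorname{dist}(e,\Sigma)\le4s$. There are $O(s^{3-n})$ terms, and none if $\Sigma$ is empty. By (14) and Lemma 10,
$$\|(\beta\psi/R_r)^\vee\|_q^q\le Cs^{3-n}s^{(n-1)(q-1)}L=Cs^{4/(n+1)}L.\tag{16}$$

Next write $\beta(1-\psi)=\sum\varphi_e$, where $\varphi_e=\beta(1-\psi)\phi_e^\rho$. If $\varphi_e\ne0$, then $\operatorname{dist}(e,\Sigma)\ge s$. On the support of $\varphi_e$,
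$$g(te+y)=t^{d-1}l_e+O(\rho^2),\qquad l_e=tg(e)+\nabla g(e)\cdot y.$$
Let $\chi_e=\chi(l_e/C_0\rho^2)$, where $0\le\chi\le1$ is smooth, equal to 1 on $[-1,1]$, and supported in $[-2,2]$. Choose $C_0$ so large that $|g|\ge\rho^2$ on the support of $\varphi_e(1-\chi_e)$.

*The part away from the cone.* The function $\varphi_0=\sum\varphi_e(1-\chi_e)$ has gradient $O(\rho^{-2})=O(r^{-1/4})$. On its support $|p_\ell|\ge cr^{1/4}$ by (15), and hence $|R_r|\ge cr^{-3/4}$. Lemma 10, with $\tau$ a fixed cube, gives
$$\|(\varphi_0/R_r)^\vee\|_q^q\le Cr^{q/2}L.\tag{17}$$

*The part near the smooth points of the cone.* If $\varphi_e\chi_e\neq0$, then $|g(e)|\le C\rho$. The radial component of $\nabla g(e)$ is $d\,g(e)$, so its tangential component has length at least $cs^\theta$. Since $\rho=o(s^{2\theta})$, the point $e$ lies within $C\rho s^{-\theta}$ of a zero of $g$ on the sphere. Hence there are $O(\rho^{2-n}s^{-\theta})$ such points $e$.

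Choose orthonormal coordinates $y_1,\dots,y_{n-1}$ on $e^\perp$, with the last axis along the tangential gradient. Then $\varphi_e\chi_e$ is supported in the parallelepiped
$$\tau_e=\big\{\tfrac14\le t\le2,\ \ |y_1|,\dots,|y_{n-2}|\le4\rho,\ \ |l_e|\le2C_0\rho^2\big\},\qquad|\tau_e|\le C\rho^ns^{-\theta}.$$
Each edge vector of $\tau_e$ has component $O(1)$ along $e$ and component $O(\rho s^{-\theta})$ in $e^\perp$. So Lemma 10 applies with $G=Cs^{-\theta}$. By (14),
$$\Big\|\sum_e(\varphi_e\chi_e/R_r)^\vee\Big\|_q^q\le C\rho^{2-n}s^{-\theta}\,s^{-\theta q}\,(\rho^ns^{-\theta})^{q-1}L=C\rho^{2/(n+1)}s^{-2\theta q}L\le C\rho^{1/(n+1)}L.\tag{18}$$

Together, (16), (17) and (18) prove (13). ///
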